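\documentclass{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Worst-case variance bounds for average precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the asymptotic variance $\sigma^2$ of empirical average precision over all distributions of a continuous score and a binary label with prevalence $\pi$.
Jiang showed that $\Psi_1=\sup\pi\sigma^2$ lies between $0.3537$ and $9/16$, and conjectured that $\Psi_1<0.4$.
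We prove the conjecture in the stronger form $0.3865<\Psi_1<0.3927$.
The main tool is an explicit potential function whose derivative along any precision--recall curve dominates the local contribution to the variance.
When precision is monotone in the threshold, we show that the worst case is exactly $3/8$, and we find the sharp bound for every value $\theta\ge1/6$ of the average precision.
In that class $\pi\sigma^2\le2\theta(1-\theta)$.
Without monotonicity, no constant can take the place of $2$, and we determine the worst case as $\theta\to1$ up to an error of $2(1-\theta)$.
\end{abstract}

\section{Introduction}

The area under the ROC curve and average precision are the two standard threshold-free summaries of a scoring classifier.
For the first, the worst-case sampling error has long been understood.
If the area is $a$ and the two classes have sizes $n_0$ and $n_1$, then van Dantzig's inequality \cite{vandantzig} bounds the variance of the empirical area by $a(1-a)/\min\{n_0,n_1\}$.
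Birnbaum and Klose \cite{birnbaum} studied such bounds further, also for stochastically ordered classes.
Average precision, the area under the precision--recall curve, is often preferred when positives are rare \cite{davis}.
Its sampling theory is more recent: see \cite{clemencon} for the empirical curve, \cite{boyd} for a comparison of confidence intervals, and \cite{yuan} for scores with finitely many values.

Let $\cP$ be the class of distributions of a pair $(S,Z)$, where the score $S$ has a continuous distribution function and the label $Z\in\{0,1\}$ has prevalence $\pi=\Prob(Z=1)\in(0,1)$.
Write $\theta$ for the average precision and $\widehat\theta_n$ for its empirical version from $n$ independent observations; Section~\ref{sec:prelim} has the definitions.
Jiang \cite{jiang} proved that $\sqrt n(\widehat\theta_n-\theta)$ is asymptotically normal with an explicit variance $\sigma^2$.
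He also showed in \cite[Thm.~3.3]{jiang} that
\begin{equation}\label{eq:known}
\pi\sigma^2\le\max\bigl\{\tfrac32\theta-\theta^2,\ 2\theta-3\theta^2\bigr\}
\qquad\text{and}\qquad
0.3537\le\Psi_1:=\sup_{\cP}\pi\sigma^2\le\tfrac9{16}.
\end{equation}
The constant $\Psi_1$ determines how many positives a test set needs for a prescribed accuracy when nothing is known about the classifier.
On the basis of numerical searches, Jiang conjectured that $\Psi_1<0.4$ \cite[Conj.~3.4]{jiang}, and he recommended planning test sets with the factor $0.4$.
Our first theorem proves the conjecture and improves both sides of \eqref{eq:known}.

\begin{theorem}[The factor $0.4$ suffices]\label{thm:main}
Every distribution in $\cP$ satisfies
\begin{equation}\label{eq:cubic}
\pi\sigma^2\le1.755\,\theta-2.444\,\theta^2+\theta^3 .
\end{equation}
Moreover,
\[
0.3865<\Psi_1<0.3927 .
\]
\end{theorem}

Thus $\Psi_1=0.39$ to two decimals; we do not determine its exact value.
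If $n_1$ is the number of positives in the sample and $z$ is the standard normal $(1-\alpha/2)$-quantile, then the interval $\widehat\theta_n\pm z\sqrt{0.4/n_1}$ has asymptotic coverage at least $1-\alpha$ for every distribution in $\cP$.
For an asymptotic half-width of $0.01$ with $z=1.96$, a test set with $15{,}086$ expected positives always suffices, and one with $14{,}847$ may not.
The corresponding figures from \eqref{eq:known} are $21{,}609$ and about $13{,}590$.

The proof starts from a formula for $\pi\sigma^2$ in terms of the precision--recall curve and two of its running means.
Such a representation also underlies \eqref{eq:known}, where the two means are bounded separately \cite[Sec.~3.2 and App.~B]{jiang}.
We instead follow their ratio as the recall increases.
Theorem~\ref{thm:potential} gives a function of this ratio that bounds the variance accumulated so far.
The required local inequality is affine in the current precision, so it only has to be arranged at the extreme admissible values.
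This leads to two linear differential equations with elementary solutions.
Dominating an integrand by the derivative of an auxiliary function is the classical verification argument of optimal control, known in analysis as the Bellman function method \cite{vasyunin}.

The same argument gives exact constants under a positive-dependence condition.
Let $\cP_\uparrow\subset\cP$ consist of the distributions for which the precision $\Prob(Z=1\mid S>s)$ is non-decreasing in the threshold $s$.
In the terminology of \cite{esary}, the label is right-tail increasing in the score.
This holds whenever $\Prob(Z=1\mid S=s)$ is non-decreasing, and hence for every calibrated score.

\begin{theorem}[Monotone precision gives $3/8$]\label{thm:monotone}
Every distribution in $\cP_\uparrow$ satisfies
\[
\pi\sigma^2\le G(\theta):=
\begin{cases}
\theta\bigl(\frac{19}{12}-2\theta+\theta^2\bigr), & 0<\theta\le\frac16,\\[1mm]
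\frac1{16}\,\theta\,(25-28\theta+4\theta^2), & \frac16\le\theta\le\frac56,\\[1mm]
2\theta^2(1-\theta), & \frac56\le\theta\le1 .
\end{cases}
\]
For each $\theta\in[\frac16,1)$, the supremum of $\pi\sigma^2$ over the distributions in $\cP_\uparrow$ with average precision $\theta$ equals $G(\theta)$.
In particular,
\[
\sup_{\cP_\uparrow}\pi\sigma^2=\frac38,
\qquad\text{and}\qquad
\pi\sigma^2\le2\theta(1-\theta)\quad\text{on }\cP_\uparrow,
\]
where the constant $2$ is best possible.
\end{theorem}

The last inequality is an asymptotic counterpart of van Dantzig's bound.
It has no analogue on all of $\cP$: Proposition~\ref{prop:high} shows that the worst case carries an additional logarithmic factor as $\theta\to1$.

Section~\ref{sec:prelim} fixes the notation and expresses the variance through the precision--recall curve.
Section~\ref{sec:potential} establishes the potential bound, which is a purely deterministic inequality.
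In Section~\ref{sec:main} we combine it with a nearly extremal example to prove Theorem~\ref{thm:main}.
Section~\ref{sec:monotone} proves Theorem~\ref{thm:monotone} and shows what fails without monotonicity.

\section{Preliminaries}\label{sec:prelim}

Fix a distribution in $\cP$.
Put $b(s):=\Prob(S>s)$, and let $\rho(s):=\Prob(Z=1\mid S>s)$ wherever $b(s)>0$.
The \emph{average precision} is
\[
\theta:=\E[\rho(S)\mid Z=1].
\]
Its empirical version $\widehat\theta_n$ averages, over the positives in the sample, the proportion of positives among the observations with at least the same score.
By \cite[Thm.~3.1]{jiang}, $\sqrt n(\widehat\theta_n-\theta)$ converges in distribution to $N(0,\sigma^2)$, where $\sigma^2=\E[\psi(S,Z)^2]$ and
\begin{equation}\label{eq:influence}
\pi\psi(s,z)=z\bigl(\rho(s)-\theta\bigr)+\E\left[Z'\,\mathbf 1_{\{S'<s\}}\frac{z-\rho(S')}{b(S')}\right].
\end{equation}
Here $(S',Z')$ is a copy of $(S,Z)$.
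Our proofs use only this formula for $\sigma^2$.

We pass from scores to recall levels.
Let $r(s):=\Prob(S>s\mid Z=1)$ and $T:=r(S)$.
Since $r$ is continuous, $T$ is uniform on $[0,1]$ given $Z=1$.
Define
\begin{equation}\label{eq:curve}
B(t):=\frac{\Prob(Z=0,\ T\le t)}{\pi},
\qquad
p(t):=\frac{t}{t+B(t)},
\qquad 0<t\le1 .
\end{equation}
The function $B$ is bounded and non-decreasing.
We write $\mathrm{d}B$ for the measure $\Prob(Z=0,\,T\in\cdot\,)/\pi$ on $[0,1]$.
If $t=r(s)>0$, then $\{T<t\}\subseteq\{S>s\}\subseteq\{T\le t\}$.
Hence, unless $t$ is one of the at most countably many atoms of $T$,
\begin{equation}\label{eq:change}
b(s)=\pi\bigl(t+B(t)\bigr)=\frac{\pi t}{p(t)},
\qquad
\rho(s)=p(t).
\end{equation}
So $p$ is the precision--recall curve.
For a distribution in $\cP_\uparrow$, it is non-increasing outside a countable set.

For any measurable $p\colon(0,1]\to[0,1]$, write $q:=1-p$ and
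\[
A(t):=\int_0^tp(u)\de u,
\qquad
R(t):=\int_0^tp(u)q(u)\de u,
\]
and set
\begin{equation}\label{eq:JV}
J(p):=\int_0^1\left(p^2+2\,\frac{pR+pqA}{t}\right)\de t,
\qquad
V(p):=J(p)-A(1)^2-2A(1)R(1).
\end{equation}
Since $A(t),R(t)\le t$, the integrand is bounded.
Therefore $V(p_N)\to V(p)$ whenever $p_N\to p$ almost everywhere.

\begin{lemma}\label{lem:representation}
For a distribution in $\cP$ with curve $p$, we have $\theta=A(1)$ and $\pi\sigma^2=V(p)$.
\end{lemma}

\begin{proof}
Given $Z=1$, the variable $T$ almost surely avoids the exceptional set in \eqref{eq:change}.
Thus $\theta=\int_0^1p=A(1)$.
With $t=r(s)$ and $T'=r(S')$, the events $\{S'<s\}$ and $\{T'>t\}$ agree almost surely on $\{Z'=1\}$.
The expectation in \eqref{eq:influence} is therefore $\int_t^1(z-p(u))p(u)u^{-1}\de u$.
Writing $f:=pq$ and separating the two labels gives
\begin{equation}\label{eq:two-classes}
\pi\sigma^2=\int_0^1\left(p(t)-\theta+\int_t^1\frac{f(u)}u\de u\right)^2\de t
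+\int_{[0,1]}\left(\int_t^1\frac{p(u)^2}u\de u\right)^2\de B(t).
\end{equation}
By Fubini's theorem, the first term equals
\[
\int_0^1p^2\de t-\theta^2-2\theta R(1)
+2\iint_{u<v}\frac{p(u)f(v)+f(u)f(v)}{v}\de u\de v .
\]
By Tonelli's theorem and the identity $p(u)^2B(u)/u=f(u)$, the second term equals
\[
2\iint_{u<v}B(u)\,\frac{p(u)^2p(v)^2}{uv}\de u\de v
=2\iint_{u<v}\frac{f(u)p(v)^2}{v}\de u\de v .
\]
Add the two expressions, use $f+p^2=p$, and integrate over $u$.
\end{proof}

Our examples are \emph{block distributions}.
Let $(a_1,b_1),\dots,(a_k,b_k)$ be pairs of nonnegative numbers with $a:=\sum_ja_j>0$ and $\sum_jb_j>0$.
Draw a pair $(j,Z)$ with probability proportional to $a_j$ if $Z=1$ and to $b_j$ if $Z=0$.
Then put $S=-j-U$, with $U$ an independent uniform variable on $[0,1]$.
The resulting distribution belongs to $\cP$.
The graph of $B$, with its jumps filled in, is the polygonal path that starts at the origin and has increments $(a_j,b_j)/a$.

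\section{A potential bound for precision--recall curves}\label{sec:potential}

Throughout this section, $p\colon(0,1]\to(0,1]$ is measurable, and
\[
m(t):=\frac{A(t)}t,
\qquad
x(t):=\frac{R(t)}{A(t)} .
\]
Thus $m(t)$ is the mean precision up to recall $t$, and $x(t)$ is the mean of $q$ over the same range, weighted by $p$.
Let $\ell(y):=y-1-\log y$, which is nonnegative for $y>0$.
On $[0,1)$, define $F_0(x):=(1-x)(1+4x)$ and
\begin{equation}\label{eq:E}
E_1(x):=
\begin{cases}
6\bigl(x+\frac1{16}\bigr)^2\,\ell\bigl(\frac{19}{48x+3}\bigr), & 0\le x\le\frac13,\\[1mm]
4(1-x)\,\ell\bigl(\frac32(1-x)\bigr), & \frac13\le x<1,
\end{cases}
\qquad
E_2(x):=E_1(x)\mathbf 1_{\{x\ge1/3\}} .
\end{equation}
Finally, put $F_i:=F_0+E_i$ for $i=1,2$.

\begin{theorem}[Potential bound]\label{thm:potential}
\leavevmode
\begin{enumerate}
\item[(i)] If $t\mapsto tq(t)/p(t)$ is non-decreasing, then $J(p)\le A(1)F_1(x(1))$.
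\item[(ii)] If $p$ is non-increasing outside a null set, then $J(p)\le A(1)F_2(x(1))$.
\end{enumerate}
\end{theorem}

Every curve of the form \eqref{eq:curve} satisfies the hypothesis of (i), because $tq/p=B$.
For a constant curve we have $x\equiv q$ and $J(p)=A(1)F_0(q)$.
The terms $E_i$ therefore bound what can be gained by letting the precision vary.

The proof needs two lemmas.
The first relates the current value of $q$ to its past.

\begin{lemma}\label{lem:constraints}
We have $0\le x\le1-m<1$ on $(0,1]$.
Under the hypothesis of Theorem~\ref{thm:potential}(i), we have $x\le2q+\frac1{16}$.
Under the hypothesis of Theorem~\ref{thm:potential}(ii), we have $x\le q$ almost everywhere.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $R(t)=A(t)-\int_0^tp^2\le A(t)-A(t)^2/t$, which is the first claim.
If $q$ is non-decreasing, then its weighted mean over $(0,t]$ is at most $q(t)$, which is the last claim.

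Suppose that $B=tq/p$ is non-decreasing.
Fix $t$ and write $y:=q(t)$.
If $y=0$, then $q$ vanishes on $(0,t]$ and $x(t)=0$.
Otherwise, $q(u)\le B(t)/(u+B(t))$ for $u\le t$, and so
\[
x(t)\le1-m(t)\le\frac1t\int_0^t\frac{B(t)}{u+B(t)}\de u=\frac{y\log(1/y)}{1-y}.
\]
The right-hand side is at most $2y+\frac1{16}$ if and only if
\[
k(y):=\frac{31}{16}+\frac1{16y}-2y+\log y\ge0 .
\]
We have $k'(y)=-(32y^2-16y+1)/(16y^2)$.
Hence the minimum of $k$ on $(0,1]$ is attained at $y=1$ or at $y=(2-\sqrt2)/8$.
The respective values are $0$ and
\[
\frac{31}{16}+\frac{\sqrt2}2-\log(8+4\sqrt2)>2.64-\log14>0 .\qedhere
\]
\end{proof}

The second lemma is the local inequality.
In it, $x$ and $q$ are real variables.

\begin{lemma}\label{lem:local}
For $i=1,2$, the function $F_i$ is bounded and continuously differentiable on $[0,1)$, and $F_i''(x)\le-2$ for $x\ne\frac13$.
Let $x\in[0,1)$ and $q\in[0,1]$.
Assume that $x\le2q+\frac1{16}$ if $i=1$, and that $x\le q$ if $i=2$.
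Then
\begin{equation}\label{eq:local}
1-q+2(1-x)(x+q)\le F_i(x)+(q-x)F_i'(x).
\end{equation}
\end{lemma}

\begin{proof}
Expanding both sides shows that
\[
F_0(x)+(q-x)F_0'(x)-\bigl[1-q+2(1-x)(x+q)\bigr]=(q-x)(2-6x).
\]
So \eqref{eq:local} is equivalent to
\[
D_i:=E_i(x)+(q-x)\bigl(E_i'(x)+2-6x\bigr)\ge0 .
\]

Let $x\ge\frac13$ and $y:=1-x$.
For both values of $i$ we have $E_i=6y^2-4y-4y\log(3y/2)$.
Differentiating with respect to $x$ gives
\[
E_i'+2-6x=-4\,\ell(3y/2)=-\frac{E_i}{y},
\qquad
F_i''=4-\frac4y\le-2 .
\]
Hence $D_i=E_i(x)(1-q)/y\ge0$.

Let $x\le\frac13$ and $i=1$.
With $w:=x+\frac1{16}$ and $w_0:=\frac{19}{48}\ge w$, we have
\[
E_1=6\bigl(w_0w-w^2-w^2\log(w_0/w)\bigr)
\qquad\text{and}\qquad
2-6x=6(w_0-w).
\]
Therefore
\begin{equation}\label{eq:derivative}
E_1'+2-6x=12w\,\ell(w_0/w)=\frac{2E_1}{w},
\qquad
F_1''=-2-12\log\frac{w_0}w\le-2 .
\end{equation}
Hence $D_1=E_1(x)\bigl(2q+\frac1{16}-x\bigr)/w\ge0$.

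For $x\le\frac13$ and $i=2$, we have $F_2''=-8$ and $D_2=(q-x)(2-6x)\ge0$.

In every case, $E_i$ and its one-sided derivatives vanish at $\frac13$, so $F_i$ is continuously differentiable.
Boundedness is clear from \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Take $i=1$ in case (i) and $i=2$ in case (ii).
Fix $\varepsilon\in(0,1)$.
On $[\varepsilon,1]$, the function $x$ is Lipschitz, takes values in a compact subset of $[0,1)$, and satisfies $x'=p(q-x)/A$ almost everywhere.
Hence $AF_i(x)$ is Lipschitz there, and
\[
\frac{\mathrm d}{\mathrm dt}\bigl[AF_i(x)\bigr]=p\bigl[F_i(x)+(q-x)F_i'(x)\bigr]
\qquad\text{almost everywhere.}
\]
By Lemmas~\ref{lem:constraints} and~\ref{lem:local}, the integrand in \eqref{eq:JV} satisfies
\[
p^2+2\,\frac{pR+pqA}t
=p\bigl[1-q+2m(x+q)\bigr]
\le p\bigl[1-q+2(1-x)(x+q)\bigr]
\le\frac{\mathrm d}{\mathrm dt}\bigl[AF_i(x)\bigr]
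\]
almost everywhere.
Integrate over $[\varepsilon,1]$ and let $\varepsilon\downarrow0$.
The lower boundary term tends to zero, because $F_i$ is bounded and $A(\varepsilon)\le\varepsilon$.
\end{proof}

\section{From the potential bound to the worst-case variance}\label{sec:main}

Let $p$ be the curve of a distribution in $\cP$, and put $\bar x:=x(1)$.
Since $R(1)=\theta\bar x$, Lemma~\ref{lem:representation} and Theorem~\ref{thm:potential} give
\begin{equation}\label{eq:reduced}
\pi\sigma^2\le\theta F_i(\bar x)-\theta^2(1+2\bar x),
\qquad 0\le\bar x\le1-\theta .
\end{equation}
This holds with $i=1$ on $\cP$ and with $i=2$ on $\cP_\uparrow$.
Before maximizing the right-hand side, we construct the distributions that give the lower bound in Theorem~\ref{thm:main}.

\begin{proposition}[A nearly extremal family]\label{prop:lower}
For the block distributions with blocks $(2,1)$, $(6,0)$, $(0,N)$, $(4,0)$,
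\[
\lim_{N\to\infty}\pi\sigma^2=\frac{908+156\log3+351\log^23}{3888}>0.3865 .
\]
\end{proposition}

\begin{proof}
Use the variable $u=12t$, and write $\widetilde A=12A$, $\widetilde R=12R$ and $\lambda=\log3$.
The curves converge almost everywhere to
\[
p=\begin{cases}2/3, & 0<u\le2,\\ u/(u+1), & 2<u<8,\\ 0, & 8\le u\le12,\end{cases}
\]
so it suffices to compute $V(p)$.
On $(0,2]$, the integrand in \eqref{eq:JV} is the constant $28/27$.
On $(2,8)$, put $w=u+1$ and $L=\log(w/3)$.
Then
\[
\widetilde A=w-\frac53-L,
\qquad
\widetilde R=L+\frac19+\frac1w,
\]
and the integrand equals
\[
\Bigl(1-\frac1w\Bigr)^2+\frac{2\widetilde R}w+\frac{2\widetilde A}{w^2}
=1+\frac2{9w}-\frac1{3w^2}+\frac{2L}w-\frac{2L}{w^2}.
\]
Its integral over $3<w<9$ is $\lambda^2+\frac49\lambda+\frac{148}{27}$.
The integrand vanishes for $u\ge8$.
Consequently,
\[
12J(p)=\lambda^2+\frac49\lambda+\frac{68}9,
\qquad
12A(1)=\frac{22}3-\lambda,
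\qquad
12R(1)=\lambda+\frac29 .
\]
Substituting these values into \eqref{eq:JV} gives the stated limit.
The numerical bound follows from $\lambda>1.0986$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We expand $F_1$ at $x_0=7/40$.
At this point the argument of $\ell$ in \eqref{eq:E} is $5/3$, and $\mu:=\ell(5/3)$ lies in $(0.1558,\,0.1559)$.
By \eqref{eq:E} and \eqref{eq:derivative},
\[
c_0:=F_1(x_0)=\frac{561}{400}+\frac{1083}{3200}\,\mu,
\qquad
c_1:=F_1'(x_0)=\frac{13}{20}+\frac{57}{20}\,\mu .
\]
Thus $c_0<1.4553$ and $1.094<c_1<1.0944$.
Put $d:=\bar x-x_0$.
Lemma~\ref{lem:local} yields $F_1(\bar x)\le c_0+c_1d-d^2$.
Hence \eqref{eq:reduced} gives
\begin{align*}
\pi\sigma^2
&\le c_0\theta-1.35\,\theta^2+\theta\bigl[(c_1-2\theta)d-d^2\bigr]\\
&\le c_0\theta-1.35\,\theta^2+\theta\Bigl(\theta-\frac{c_1}2\Bigr)^2
=\Bigl(c_0+\frac{c_1^2}4\Bigr)\theta-(1.35+c_1)\theta^2+\theta^3 .
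\end{align*}
Since $c_0+c_1^2/4<1.755$ and $1.35+c_1>2.444$, this proves \eqref{eq:cubic}.

The right-hand side of \eqref{eq:cubic} is identically equal to
\[
0.392374656+0.000276\,\theta-(\theta-0.534)^2(1.376-\theta),
\]
which is at most $0.39266$ on $[0,1]$.
Therefore $\Psi_1<0.3927$.
The lower bound on $\Psi_1$ is Proposition~\ref{prop:lower}.
\end{proof}

\section{The sharp bound under monotone precision}\label{sec:monotone}

We first identify the distributions that will turn out to be extremal in $\cP_\uparrow$.
They have constant precision up to some recall level and negligible precision afterwards.

\begin{lemma}\label{lem:two-block}
For each $\theta\in(0,\frac56)$, there is a sequence of distributions in $\cP_\uparrow$, all with average precision $\theta$, along which
\[
\pi\sigma^2\to\frac1{16}\,\theta\,(25-28\theta+4\theta^2).
\]
For each $\theta\in(0,1)$, there is a distribution in $\cP_\uparrow$ with average precision $\theta$ and $\pi\sigma^2=2\theta^2(1-\theta)$.
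\end{lemma}

\begin{proof}
If $p=p_0\mathbf 1_{(0,\alpha]}$ with $\alpha p_0=\theta$ and $q_0=1-p_0$, then \eqref{eq:JV} gives
\begin{equation}\label{eq:constant}
V(p)=\theta F_0(q_0)-\theta^2(1+2q_0)
=\theta(1-\theta)+\theta\bigl[(3-2\theta)q_0-4q_0^2\bigr].
\end{equation}
For the second claim, let $S$ and $Z$ be independent with $\pi=\theta$.
Then $p\equiv\theta$, and \eqref{eq:constant} equals $2\theta^2(1-\theta)$.

For the first claim, choose $q_0=(3-2\theta)/8$, so that \eqref{eq:constant} takes the stated value.
Since $\theta<\frac56$, we have $\alpha_0:=\theta/p_0<1$.
For $\alpha\in(0,1)$, consider the block distribution with blocks $(\alpha,\alpha q_0/p_0)$ and $(1-\alpha,N)$.
It belongs to $\cP_\uparrow$ when $N\ge q_0/p_0$, because $\Prob(Z=1\mid S=s)$ is then non-decreasing.
Its average precision is continuous in $\alpha$ and tends to $\alpha p_0$ as $N\to\infty$.
By the intermediate value theorem, for large $N$ we can choose $\alpha_N\to\alpha_0$ such that the average precision is exactly $\theta$.
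The corresponding curves converge almost everywhere to $p_0\mathbf 1_{(0,\alpha_0]}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
With $i=2$, inequality \eqref{eq:reduced} reads
\[
\pi\sigma^2\le\theta(1-\theta)+\theta\,h(\bar x),
\qquad
h(x):=F_2(x)-1-2\theta x .
\]
The function $h$ is concave and continuously differentiable, and $h(x)=(3-2\theta)x-4x^2$ on $[0,\frac13]$.

If $\theta\ge\frac16$, then $x_\theta:=(3-2\theta)/8$ lies in $[0,\frac13]$.
It is a critical point of $h$, and hence a global maximizer.
For $\frac16\le\theta\le\frac56$, we obtain $h(\bar x)\le(3-2\theta)^2/16$.
For $\theta\ge\frac56$, we have $\bar x\le1-\theta\le x_\theta$, so
\[
h(\bar x)\le h(1-\theta)=(1-\theta)(2\theta-1).
\]
For $\theta\le\frac16$, we expand $h$ at $\frac13$ and use $h''\le-2$, which gives
\[
h(\bar x)\le h\bigl(\tfrac13\bigr)+\tfrac14h'\bigl(\tfrac13\bigr)^2
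=\tfrac59-\tfrac23\theta+\bigl(\tfrac16-\theta\bigr)^2 .
\]
These three estimates yield the three branches of $G$.
Lemma~\ref{lem:two-block} shows that the bound is sharp for $\theta\in[\frac16,1)$.

On the first branch $G\le\frac{19}{72}$, and on the third $G\le\frac13$.
On the middle branch,
\[
G(\theta)=\frac38-\frac{(1-2\theta)^2(6-\theta)}{16}.
\]
So the supremum over $\cP_\uparrow$ is $G(\frac12)=\frac38$.

Finally, on the three branches the inequality $G(\theta)\le2\theta(1-\theta)$ reduces to $\theta^2\le\frac5{12}$, to $4\theta^2+4\theta\le7$, and to $\theta\le1$, respectively.
Each of these holds on its branch.
The constant $2$ cannot be lowered, since $G(\theta)/(\theta(1-\theta))\to2$ as $\theta\to1$.
\end{proof}

For $\theta<\frac16$ we do not claim that $G$ is sharp.
In this range it exceeds the limit in Lemma~\ref{lem:two-block} by $\frac34\theta(\frac16-\theta)^2$, which is at most $1/1944$.

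Both consequences stated at the end of Theorem~\ref{thm:monotone} depend on monotonicity.

\begin{example}[The constant $3/8$ fails on $\cP$]
In Proposition~\ref{prop:lower}, the limiting curve stays at $2/3$ up to recall $1/6$, rises to $8/9$ at recall $2/3$, and then drops to zero.
Its value exceeds $0.3865>3/8$.
Thus the worst case over $\cP$ can only be approached by classifiers whose precision increases with recall over part of the range.
\end{example}

The failure of the van Dantzig-type bound can be described precisely.
The lower estimate below uses the case $\alpha=1$ of the family in \cite[Thm.~3.3(ii)]{jiang}.

\begin{proposition}[Nearly perfect classifiers]\label{prop:high}
Let $0<\delta<1/e$ and $L:=\log(1/\delta)$.
Let $W(\delta)$ be the supremum of $\pi\sigma^2$ over the distributions in $\cP$ with $\theta=1-\delta$.
Then
\[
\delta(L+\log L-2)\le W(\delta)\le\delta(L+\log L+2).
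\]
In particular, $\pi\sigma^2/(\theta(1-\theta))$ is unbounded on $\cP$.
\end{proposition}

\begin{proof}
For the upper bound, insert $\int_0^1p^2=\theta-R(1)$, $p\le1$ and $A(t)\le t$ into \eqref{eq:JV}.
Since $\theta>\frac12$, this gives
\[
\pi\sigma^2\le\theta(1-\theta)+(1-2\theta)R(1)+2\int_0^1\frac{R(t)}t\de t
\le\delta+2\int_0^1p(t)q(t)\log\frac1t\de t .
\]
Split the last integral at $c:=\delta/L$, and note that $\log(1/c)=L+\log L\le2L-1$.
As $pq\le\frac14$, the interval $(0,c)$ contributes at most $\frac c2\bigl(1+\log(1/c)\bigr)\le\delta$.

The function $tq(t)=tB(t)/(t+B(t))$ is non-decreasing.
The function $\log(1/t)$ is decreasing, and its mean on $(c,1)$ with respect to the normalized measure $\mathrm dt/t$ is $\frac12\log(1/c)$.
Chebyshev's integral inequality for this measure therefore gives
\[
2\int_c^1pq\log\frac1t\de t
\le2\int_c^1tq(t)\log\frac1t\,\frac{\mathrm dt}t
\le\log\frac1c\int_c^1q(t)\de t
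\le\delta(L+\log L).
\]
Adding the three contributions proves the upper bound.

For the lower bound, take the blocks $(0,\kappa)$ and $(1,0)$, so that $B\equiv\kappa$.
Put $\Lambda:=\log(1+1/\kappa)$.
Then $1-\theta=\kappa\Lambda$.
This quantity is continuous in $\kappa$, tends to $0$ as $\kappa\downarrow0$, and exceeds $1/e$ at $\kappa=1/(e-1)$, where $\Lambda=1$.
We may thus choose $\kappa$ with $\kappa\Lambda=\delta$ and $\Lambda>1$.
The second term of \eqref{eq:two-classes} alone gives
\[
\pi\sigma^2\ge\kappa\Bigl(\Lambda-\frac1{1+\kappa}\Bigr)^2\ge\kappa(\Lambda-1)^2\ge\delta(\Lambda-2).
\]
Finally, $\Lambda\ge\log(1/\kappa)=L+\log\Lambda$.
This implies first that $\Lambda\ge L$, and then that $\Lambda\ge L+\log L$.
\end{proof}

\end{document}
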